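# Decision Regions in Bellman's Gold-Mining Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study the decision regions of Bellman's gold-mining problem, in which a miner chooses repeatedly between working one mine, working the other, and a compromise that works both. Bellman (1957) left open whether the number of regions is always finite, and whether it is uniformly bounded when it is finite. Both answers are negative. For any two single-mine actions with incommensurable depletion rates, there is a compromise action under which the optimal decision alternates infinitely often. In the seven-dimensional parameter space, the problems with infinitely many regions form a set of Hausdorff dimension *exactly five*. The codimension remains two for any number of compromise actions, and every power of the number of regions is locally integrable in the parameters.

## 1 Introduction

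A dynamic program with a one-dimensional state is usually solved by listing a few cutoffs and naming the action to take between them. This presumes that the states at which an action is optimal form finitely many intervals. In this paper, I examine that presumption in one of the first problems to which dynamic programming was applied.

A miner owns two gold mines and one fragile machine. Action $A$ extracts a fixed fraction of the gold left in the first mine, action $B$ does the same in the second, and a compromise action $C$ extracts a fraction from each. Every action carries its own risk of breaking the machine. The same equation describes an experimenter who waits for a first breakthrough and chooses among projects whose success probabilities depend on one hidden binary state. The share of the gold in the second mine is then her posterior belief.

With $A$ and $B$ alone, the optimal policy has one cutoff. It is tempting to expect that $C$ adds a single region in the middle, but Karlin and Shapiro (1952) found a counterexample. Reporting on it, Bellman (1957, Chapter II) recorded two open questions. Is the number of decision regions always finite? If it is finite, is it bounded uniformly in the parameters?

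I answer both questions in the negative, and I determine how large the set of counterexamples is. They arise from the fine structure of the two-action value function. The optimal two-action policy moves the state by a rotation of a circle. When the rotation is irrational, the value function has a dense set of kinks. A third action can be chosen so that its payoff is tangent to this function and has its kinks at different places. The two curves then cross infinitely often next to the point of tangency.

### 1.1 Organization of Results

Section 2 sets up the model and defines the number $N$ of decision regions.

Section 3 answers the first question. Theorem 1 starts from *any* actions $A$ and $B$ whose logarithmic depletion rates have an irrational ratio. It produces a compromise action, arbitrarily close to $A$, for which $N=\infty$.

Section 4 allows any number of compromise actions. The main step is to show that the optimal plans, pooled over all parameters and all initial states, have subexponentially many initial segments. Theorem 2 deduces that the set $\{N=\infty\}$ has Hausdorff codimension exactly two. Corollary 1 answers the second question: arbitrarily large finite values of $N$ occur on open sets of parameters. Theorem 3 shows that such values are rare.

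Section 5 concludes, and the longer proofs are in the appendix.

### 1.2 Related Literature

The two-action problem is solved in Bellman and Lehman (1953) and Bellman (1957, Chapter II). The closest result to mine is the example of Karlin and Shapiro (1952), which shows that three regions do not always suffice. Bellman (1957, Chapter VIII) then turned to a continuous-time version, which is more tractable. To my knowledge, his two questions about the discrete problem have not been answered.

The shape of decision regions is also a recurring subject in search theory. Kan (1974) refutes an intuitive conjecture about the regions of a search-and-stop model. Clarkson, Glazebrook and Lin (2020) find that the optimal policy is hard to describe when a location can be searched in two ways. On the positive side, Li (2026) proves Ross's threshold conjecture for a target moving between two sites. Cutoff rules are likewise central to continuous-time experimentation with conclusive news (Keller, Rady and Cripps, 2005; Klein and Rady, 2011). My results show what can replace them in discrete time with three correlated options.

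Several of the tools have precedents elsewhere. The category argument in Lemma 6 is in the spirit of Zamfirescu's (1980) results on the curvature of typical convex surfaces. Counting optimal paths by splitting them at intermediate states goes back to Gusfield's (1980) bound for parametric shortest paths. I combine that idea with the bounds on sign patterns of Warren (1968) and Pollack and Roy (1993). Bounding the dimension of exceptional parameters through the zeros of analytic functions indexed by pairs of sequences is familiar from fractal geometry (Hochman, 2014).

## 2 Model

### 2.1 Mines, Actions and Plans

**Mines and actions.** The mines hold amounts $x,y\ge0$ of gold, not both zero. There are $m=k+2$ actions, $A,B,C_1,\dots,C_k$, where $k\ge1$. Bellman's problem is the case $k=1$, where I write $C=C_1$.

With probability $p_i$, action $i$ extracts the fraction $r_i$ of the first mine and the fraction $s_i$ of the second, and the machine survives. Otherwise nothing is extracted and the process ends. I assume $s_A=r_B=0$, and that all other parameters lie in $(0,1)$. The parameter vector is therefore
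$$\theta=(p,r,s)\in\Theta=(0,1)^d,\qquad d=3k+4 .$$

**Plans.** A plan is an infinite sequence $\omega=\omega_1\omega_2\cdots$ of actions, followed until the machine breaks. Put $a_i=p_i(1-r_i)$ and $b_i=p_i(1-s_i)$. The expected fractions extracted from the two mines are
$$X(\omega)=\sum_{n\ge1}p_{\omega_n}r_{\omega_n}\prod_{l<n}a_{\omega_l},\qquad Y(\omega)=\sum_{n\ge1}p_{\omega_n}s_{\omega_n}\prod_{l<n}b_{\omega_l}.\tag{2.1}$$
Both lie in $[0,1]$. With $\lambda=\max_ip_i$, two plans that share their first $n$ actions satisfy
$$|X(\omega)-X(\tilde\omega)|\le\lambda^n,\qquad |Y(\omega)-Y(\tilde\omega)|\le\lambda^n.\tag{2.2}$$
In particular, $X$ and $Y$ are continuous on the compact space of plans.

### 2.2 Value Functions and Decision Regions

The value function is $f(x,y)=\max_\omega\{xX(\omega)+yY(\omega)\}$. It is convex, homogeneous of degree one, and 1-Lipschitz in each argument. It satisfies Bellman's equation $f=\max_iQ_i$, where
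$$Q_i(x,y)=p_i\Big[r_ix+s_iy+f\big((1-r_i)x,(1-s_i)y\big)\Big]=p_i(r_ix+s_iy)+f(a_ix,b_iy)$$
is the best payoff among plans that start with $i$. Action $i$ is *optimal* at $(x,y)$ if $Q_i(x,y)=f(x,y)$. All these functions are continuous in $\theta$.

By homogeneity, the optimal actions depend only on the share $t=y/(x+y)$, or equivalently on the ratio $\tau=y/x\in[0,\infty]$.

**Definition 1.** The *number of decision regions* $N(\theta)$ is the least number of intervals of shares that cover $[0,1]$, such that on each interval one action is optimal throughout. If there is no finite cover, then $N(\theta)=\infty$.

The treatment of ties plays no role in the results. My lower bounds on $N$ use only states with a unique optimal action. My finiteness result shows that there are only finitely many ties.

## 3 Infinitely Many Regions

In this section $k=1$. I fix $A$ and $B$ and assume that they are *incommensurable*:
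$$\frac{\log(1-r_A)}{\log(1-s_B)}\notin\mathbb Q.\tag{3.1}$$
For example, this holds for $r_A=1/2$ and $s_B=1/3$, with any $p_A$ and $p_B$.

### 3.1 The Two-Action Benchmark

Let $f_0$ be the value function when only $A$ and $B$ are available, and put $F(\tau)=f_0(1,\tau)$. If a two-action plan $\omega$ is optimal at $\tau$, then $Y(\omega)$ is a subgradient of $F$ at $\tau$. I write $F'_-$ and $F'_+$ for the one-sided derivatives, and call $\tau$ a *kink* if they differ there. A convex function has at most countably many kinks.

Action $i$ multiplies the ratio $\tau$ by $\rho_i=b_i/a_i$. Thus $\rho_A>1>\rho_B$. The first lemma is Bellman's solution of the two-action problem, and I include its proof for completeness.

**Lemma 1 (Two actions).** *Let*
$$\tau_0=\frac{p_Ar_A(1-p_B)}{p_Bs_B(1-p_A)}.$$
*In the two-action problem, $A$ is uniquely optimal for $0\le\tau<\tau_0$, and $B$ is uniquely optimal for $\tau_0<\tau\le\infty$. At $\tau_0$, there is a plan $\xi$ such that both $AB\xi$ and $BA\xi$ are optimal.*

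*Proof.* For any $\xi$, the payoff of $AB\xi$ minus that of $BA\xi$ is
$$p_Ar_A(1-p_B)\,x-p_Bs_B(1-p_A)\,y.\tag{3.2}$$
If $\tau<\tau_0$, this is positive, and it stays positive after any number of uses of $B$. Hence the payoff of $B^jA\xi$ strictly decreases in $j\ge0$, and its limit is the payoff of $BBB\cdots$. So no plan starting with $B$ is optimal. The case $\tau>\tau_0$ is symmetric. At $\tau_0$, an optimal plan must therefore start with $AB$ or $BA$, and (3.2) vanishes. ∎

As $\tau\downarrow0$, the optimal plan starts with an ever longer run of $A$. Consequently,
$$0<F(0)=\frac{p_A-a_A}{1-a_A}<p_A,\qquad \lim_{\tau\downarrow0}F'_+(\tau)=0.\tag{3.3}$$

The next lemma says that every interval contains both a kink and a stretch on which $F$ is almost linear.

**Lemma 2 (Kinks and flat windows).** *Let $W\subset(0,\infty)$ be a nonempty open interval.*

*(i) $W$ contains a kink of $F$.*

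*(ii) $W$ contains intervals $[\sigma,\sigma']$, with $\sigma<\sigma'$, for which both $\sigma'-\sigma$ and $\big(F'_+(\sigma')-F'_-(\sigma)\big)/(\sigma'-\sigma)$ are arbitrarily small.*

*Proof.* Shrinking $W$, assume that its closure is compact in $(0,\infty)$. Let $\omega(\tau)$ be the optimal plan that uses $B$ at ties. It moves the ratio by the map $T$, where $T\tau=\rho_A\tau$ for $\tau<\tau_0$ and $T\tau=\rho_B\tau$ otherwise.

(i) If $T^n\tau=\tau_0$ for some $n\ge0$, then Lemma 1 and (3.2) give two optimal plans at $\tau$ with different values of $Y$. So $\tau$ is a kink.

Suppose $W$ has no such point. In the coordinate $z=\log(\tau/\tau_0)$, every $T^n$ then acts on $W$ as a translation, and no image of $W$ contains $0$. But every orbit enters $[\log\rho_B,\log\rho_A)$. On that interval, $T$ is the rotation by $\log\rho_A$ modulo $\log\rho_A-\log\rho_B$, which is irrational by (3.1). The orbit of the midpoint of $W$ thus comes arbitrarily close to $0$, a contradiction.

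(ii) The first $n$ actions of $\omega(\tau)$ are constant on any interval that avoids the $n^2$ points $\tau_0\rho_A^{-j}\rho_B^{-l}$, $0\le j,l<n$. For large $n$, some open subinterval of $W$ avoids these points and contains a closed interval $[\sigma,\sigma']$ of length $n^{-3}$. Applying (2.2) to the optimal plans just outside its endpoints gives $F'_+(\sigma')-F'_-(\sigma)\le\max(p_A,p_B)^n$. Let $n\to\infty$. ∎

By part (i), $F$ is strictly convex. Since it is nondecreasing, $F'_->0$ on $(0,\infty)$.

### 3.2 A Tangent Action

It is convenient to describe an action by the triple $(v,a,\rho)$, where $v=ps$. The original parameters are recovered as
$$p=v+a\rho,\qquad r=1-a/p,\qquad s=v/p.\tag{3.4}$$
Action $A$ is the triple $(0,a_A,\rho_A)$, and $a_A\rho_A=p_A$.

Let $R_i(\tau)$ be the payoff at $(1,\tau)$ from using $i$ once and then following the two-action optimum. Then
$$R_i(\tau)=v_i(1+\tau)+a_iH(\tau,\rho_i),\qquad\text{where } H(\tau,\rho)=\rho-1+F(\rho\tau).\tag{3.5}$$
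By Lemma 1, $R_A=F$ on $[0,\tau_0]$.

I look for an action $C$ with $\rho=\rho_A-\delta$, where $\delta>0$ is small. For the rest of this section, $\rho$ and $\delta$ are always related in this way. Define $\Gamma_\delta$ by
$$H(\tau,\rho)=R_A(\tau)\Big(\frac1{a_A}-\delta\,\Gamma_\delta(\tau)\Big).\tag{3.6}$$
Thus $\Gamma_\delta$ measures the proportional loss from shortening the step of $A$.

If $C$ were used again later in the plan, $F$ would no longer be the correct continuation value. To prevent this, I locate an interval $J$ on which the loss $\Gamma_\delta$ is smaller than it is further to the right.

**Lemma 3 (Location).** *There are numbers $0<\tau_1<\rho_B\tau_0$, $\tau_2>\tau_0$, $\varepsilon>0$ and $\delta_0\in(0,\rho_A-1)$, and a compact interval $J\subset(\tau_1/\rho_A,\tau_1)$ with nonempty interior, such that for all $\tau_*\in J$ and $0<\delta<\delta_0$:*

*(i) $\Gamma_\delta(\tau)\ge\Gamma_\delta(\tau_*)+\varepsilon$ for all $\tau\in[\tau_1,\tau_2]$;*

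*(ii) $p_A\Gamma_\delta(\tau_*)\ge1+\varepsilon$;*

*(iii) $\Delta:=H(\tau_*,\rho)-(1+\tau_*)\rho F'_+(\rho\tau_*)\ge\varepsilon$.*

The proof is in Appendix A.1. I fix these objects from now on.

Given $\tau_*\in J$ and $\delta<\delta_0$, I choose $v$ and $a$ so that $R_C$ and $F$ have the same value and the same right derivative at $\tau_*$:
$$v(1+\tau_*)+aH(\tau_*,\rho)=F(\tau_*),\qquad v+a\rho F'_+(\rho\tau_*)=F'_+(\tau_*).\tag{3.7}$$
By Lemma 3(iii), this linear system has a unique solution. A compromise action needs $v>0$. I also need $v$ to be small relative to $\delta$, so that it does not offset the margin in Lemma 3(i).

**Lemma 4 (Admissible tangency).** *For every $\eta\in(0,\delta_0)$, there are nonempty open intervals $J'\subset J$ and $I'\subset(0,\eta)$ such that the solution of (3.7) satisfies $0<v<\eta\delta$ for all $(\tau_*,\delta)\in J'\times I'$.*

The idea is to look at the window $[\rho\tau_*,\rho_A\tau_*]$. The number $v$ is positive when this window closely surrounds a kink, and negative when the window is flat. As the window widens, the expression that determines the sign of $v$ can jump upward but not downward. It must therefore pass through small positive values. The full proof is in Appendix A.2.

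### 3.3 Verification and Oscillation

The next lemma shows that, on $J$, the three-action problem reduces to a comparison of $F$ with $R_C$.

**Lemma 5 (Verification).** *Let $\eta$ be sufficiently small. Suppose that $\tau_*\in J$, that $0<\delta<\eta$, and that the solution of (3.7) satisfies $0<v<\eta\delta$. Then (3.4) defines an action $C$ with $(p_C,r_C,s_C)\in(0,1)^3$, and in the three-action problem*
$$Q_A(1,\tau)=F(\tau),\qquad Q_C(1,\tau)=R_C(\tau),\qquad Q_B(1,\tau)<F(\tau)\qquad\text{for all }\tau\in J.$$
*Moreover, $(p_C,r_C,s_C)\to(p_A,r_A,0)$ as $\eta\to0$, uniformly in $\tau_*$ and $\delta$.*

The proof, in Appendix A.3, constructs a supersolution of Bellman's equation.

It remains to choose the point of tangency. For convex functions $\varphi_1$ and $\varphi_2$, write
$$E_j(\tau,h)=\varphi_j(\tau+h)-\varphi_j(\tau)-h\,\varphi'_{j,+}(\tau)\ge0$$
for the height of $\varphi_j$ above its right tangent at $\tau$.

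**Lemma 6 (Oscillation).** *Let $\varphi_1,\varphi_2$ be convex on an open interval, with dense and disjoint sets of kinks. There is a point $\tau_*$ such that, for every $n\ge1$, some $h,h'\in(0,1/n)$ satisfy*
$$E_1(\tau_*,h)>nE_2(\tau_*,h)\qquad\text{and}\qquad E_2(\tau_*,h')>nE_1(\tau_*,h').$$

*Proof.* Let $u$ be a kink of $\varphi_1$. As $e\downarrow0$,
$$E_j(u-e,2e)=\big(\varphi'_{j,+}(u)-\varphi'_{j,-}(u)\big)\,e+o(e).$$
The coefficient of $e$ is positive for $j=1$ and zero for $j=2$. Hence, for fixed $n$, every point sufficiently close to $u$ on its left satisfies the first inequality for some $h<1/n$. The kinks of $\varphi_1$ are dense, so the points with this property contain a dense open set. The same holds for the second inequality. By Baire's theorem, these countably many sets have a common point. ∎

**Theorem 1 (Infinitely many regions).** *Let $A$ and $B$ satisfy (3.1). Every neighborhood of $(p_A,r_A,0)$ contains an action $(p_C,r_C,s_C)\in(0,1)^3$ with the following property. There is a strictly decreasing sequence of ratios, with a positive limit, along which the unique optimal action alternates between $A$ and $C$. In particular, $N=\infty$.*

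*The values of $\rho_C$ attained by such actions include all but countably many points of some open interval.*

*Proof.* Take $\eta$ small enough for Lemma 5 and for the given neighborhood. Take $J'$ and $I'$ from Lemma 4. Choose any $\delta\in I'$ such that $\rho=\rho_A-\delta$ is not a ratio of two kinks of $F$. This excludes only countably many values.

The functions $\varphi_1(\tau)=F(\tau)$ and $\varphi_2(\tau)=F(\rho\tau)$ then have disjoint sets of kinks, and both sets are dense by Lemma 2. Let $\tau_*\in J'$ be given by Lemma 6, and define $C$ by (3.7). By Lemma 5, (3.5) and (3.7), for small $h>0$,
$$Q_A(1,\tau_*+h)-Q_C(1,\tau_*+h)=E_1(\tau_*,h)-aE_2(\tau_*,h).$$
Since $a>0$, Lemma 6 shows that this difference takes both strict signs for arbitrarily small $h$. Action $B$ is strictly worse than $A$ throughout $J$. ∎

**Remark 1.** The phenomenon is visible at finite horizons. By (2.2), the finite-horizon payoffs converge uniformly to the functions $Q_i$. For the actions of Theorem 1, the number of regions for the first decision therefore tends to infinity with the horizon.

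## 4 The Size of the Exceptional Set

I now return to a general $k\ge1$. In Theorem 1, two plans with different first actions have the same payoff line, so they agree in both $X$ and $Y$. For a given pair of plans, this imposes two equations on $\theta$. There are uncountably many pairs, however, so this observation alone does not bound the exceptional set. One needs to know that very few plans are ever optimal.

### 4.1 Counting Optimal Plans

Fix an order on the actions. For each $\theta$ and $t$, the optimal plans form a nonempty compact set. I call its lexicographically first element *canonical*.

Let $\Omega$ be the closure of the set of all canonical plans, as $\theta$ ranges over $\Theta$ and $t$ over $[0,1]$. Let $M_n$ be the number of distinct initial segments of length $n$ in $\Omega$. Neither $\Omega$ nor $M_n$ depends on $\theta$.

**Proposition 1 (Subexponential growth).** $\log M_n=O(\sqrt n\,\log n)$.

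*Proof.* I use the following bound (Warren, 1968; Pollack and Roy, 1993). A list of $u\ge1$ real polynomials of degree at most $e\ge1$ in $\nu$ variables realizes at most $c_\nu(ue)^\nu$ sign vectors in $\{-,0,+\}^u$, where $c_\nu$ depends only on $\nu$.

Taking the closure adds no initial segments, and $M_n$ is nondecreasing. So it suffices to count the segments of canonical plans for $n=L^2$. Cut such a segment into $L$ blocks of length $L$, and record how often each action occurs in each block. There are at most $(L+1)^{mL}$ records. Fix one of them.

Let $P_j$ and $P'_j$ be the products of the factors $a_i$ and $b_i$, respectively, over all actions before block $j$. These are polynomials in $\theta$ that depend only on the record. If block $j$ is the word $w$, the expected payoff collected during that block is
$$\pi_{j,w}(\theta,t)=(1-t)P_jX(w)+tP'_jY(w),$$
where $X(w)$ and $Y(w)$ are the finite sums in (2.1). This is a polynomial of degree at most $2n+1$.

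Rearranging the actions within block $j$ does not change any payoff outside the block. In a canonical plan, block $j$ is therefore the lexicographically first maximizer of $\pi_{j,w}(\theta,t)$ among the words with the recorded counts.

Given the record, the segment is thus determined by the signs of the differences $\pi_{j,w}-\pi_{j,w'}$. There are at most $Lm^{2L}$ of them, in $d+1$ variables. Hence
$$M_n\le(L+1)^{mL}\,c_{d+1}\big(Lm^{2L}(2n+1)\big)^{d+1}=e^{O(L\log L)}.\qquad∎$$

Let $\Pi$ be the compact set of pairs $(i\xi,j\xi')$, where $i\ne j$ are actions and $\xi,\xi'\in\Omega$. Define the *separation*
$$S(\theta)=\min_{(\omega,\omega')\in\Pi}\Big\{|X(\omega)-X(\omega')|+|Y(\omega)-Y(\omega')|\Big\}.$$
It is continuous in $\theta$, so the set $\mathcal D=\{S=0\}$ is closed in $\Theta$.

**Proposition 2 (Separation).** *If $S(\theta)>0$, then the optimal action is unique at all but finitely many shares, and $N(\theta)<\infty$. If $S(\theta)>2\lambda^n$, then $N(\theta)\le mM_n$.*

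*Proof.* Regard $f$ and $Q_i$ as convex functions of $t$, with $(x,y)=(1-t,t)$. The payoff of a plan is then a line with slope $Y-X$.

Every one-sided tangent line of $Q_i$ is the payoff line of a plan $i\xi$ with $\xi\in\Omega$. To see this, let $t_l\downarrow t$. The value $Q_i(t_l)$ is attained by a plan $i\xi_l$ with $\xi_l$ canonical. Its slope is a subgradient at $t_l$, so these slopes converge to the right derivative at $t$. Any limit point of $(\xi_l)$ gives the right tangent. The left tangent is treated in the same way.

Since $S>0$, actions that tie at $t<1$ have distinct right derivatives. One action is therefore uniquely optimal on an interval immediately to the right of $t$. The same holds to the left of every $t>0$. By compactness, there are finitely many ties.

The optimal action thus changes at $N-1$ points. At each of them, the two tangent lines of $f$ come from a pair in $\Pi$. These lines cross inside $[0,1]$, so their slopes differ by exactly $|X(\omega)-X(\omega')|+|Y(\omega)-Y(\omega')|$, which is at least $S$.

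By convexity of $f$, this gives $N$ plans of the form $i\xi$, with $\xi\in\Omega$, whose slopes differ pairwise by at least $S$. If $S>2\lambda^n$, then (2.2) forces their initial segments of length $n$ to be distinct. There are at most $mM_n$ such segments. ∎

### 4.2 Dimension and Moments

**Theorem 2 (Codimension two).** *For every $k\ge1$, the set $\{\theta:N(\theta)=\infty\}$ is contained in the relatively closed set $\mathcal D$, and both sets have Hausdorff dimension $d-2$. In particular, $N$ is finite on a dense open set of full measure.*

For Bellman's problem, $d=7$ and the dimension is five. The lower bound comes from Theorem 1. The upper bound uses that $X$ does not depend on $s$ and $Y$ does not depend on $r$. The two equations attached to a pair of plans are therefore independent, and Proposition 1 shows that the union over pairs adds no dimension. The proof is in Appendix A.4.

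**Corollary 1 (No uniform bound).** *In Bellman's three-action problem, for every $n$ there is a nonempty open set of parameters on which $n\le N<\infty$. In particular, this occurs for rational parameters.*

*Proof.* Take a parameter vector from Theorem 1, and $n$ ratios at which the unique optimal action alternates. By continuity, the alternation persists in a neighborhood, where therefore $N\ge n$. Remove from this neighborhood the set $\mathcal D$, which is closed and has empty interior. ∎

Although $N$ is unbounded, its large values occupy very little volume.

**Theorem 3 (Finite moments).** *For every $k\ge1$, every compact set $K\subset\Theta$ and every $q>0$,*
$$\int_KN(\theta)^q\,d\theta<\infty.$$

The proof is in Appendix A.5. It follows that the volume of $\{\theta\in K:N(\theta)>n\}$ decays faster than every power of $n$.

## 5 Concluding Remarks

The number of decision regions in the three-action gold-mining problem can be infinite, and its finite values have no common bound. For almost every pair of single-mine actions, adding a slight variation of one of them is enough to replace a single cutoff by infinitely many. At the same time, the parameters with infinitely many regions have codimension exactly two, and those with many regions have very small volume.

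The action in Theorem 1 is obtained by a category argument and is not given in closed form. Corollary 1 supplies rational parameters with arbitrarily many regions. I do not know whether rational parameters can produce infinitely many.

## Appendix A: Proofs

### A.1 Proof of Lemma 3

Since $R_A(\tau)=a_AH(\tau,\rho_A)$, definition (3.6) gives
$$\Gamma_\delta(\tau)=\frac1{R_A(\tau)}\left(1+\frac{F(\rho_A\tau)-F(\rho_A\tau-\delta\tau)}{\delta}\right).\tag{A.1}$$
This is continuous in $\tau$. By convexity, as $\delta\downarrow0$ it increases to
$$\Gamma(\tau)=\frac{1+\tau F'_-(\rho_A\tau)}{R_A(\tau)}.$$
The function $\Gamma$ is left-continuous and lower semicontinuous on $(0,\infty)$, because $F'_-$ is. Also, $\Gamma(\tau)\to1/F(0)$ as $\tau\downarrow0$.

For $0<\tau\le\tau_0$, the identity $R_A=F$ and strict convexity give
$$\frac{F(\tau)}{a_A}=\rho_A-1+F(\rho_A\tau)<F(\tau)+(\rho_A-1)\big(1+\tau F'_-(\rho_A\tau)\big).$$
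Dividing by $F(\tau)$ and using (3.3),
$$\Gamma(\tau)>\frac{1/a_A-1}{\rho_A-1}=\frac1{F(0)}.$$
By lower semicontinuity, this strict inequality extends to $(0,\tau_2]$ for some $\tau_2>\tau_0$.

Let $\mu(\tau)=\min_{[\tau,\tau_2]}\Gamma$. This function is nondecreasing, exceeds $1/F(0)$, and tends to $1/F(0)$ as $\tau\downarrow0$. Hence there are arbitrarily small $\tau_1$ with
$$\mu(\tau_1/\sqrt{\rho_A})<\mu(\tau_1).$$
By (3.3), I can choose one that also satisfies
$$\tau_1<\rho_B\tau_0,\qquad F(\tau_1)<p_A,\qquad(1+\tau_1)\rho_AF'_+(\rho_A\tau_1)\le F(0)/2.\tag{A.2}$$

Some $\tau'\in[\tau_1/\sqrt{\rho_A},\tau_1)$ has $\Gamma(\tau')<\mu(\tau_1)$. By left-continuity, there are $\varepsilon>0$ and a nondegenerate compact interval $J\subset(\tau_1/\rho_A,\tau_1)$, with right endpoint $\tau'$, on which
$$\Gamma_\delta\le\Gamma\le\mu(\tau_1)-2\varepsilon.$$
The open sets $\{\Gamma_\delta>\mu(\tau_1)-\varepsilon\}$ increase as $\delta\downarrow0$, and together they cover $[\tau_1,\tau_2]$. By compactness, each of them covers this interval once $\delta$ is below some $\delta_0\in(0,\rho_A-1)$. This proves (i).

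For $\tau_*\in J$, (A.1) and (A.2) give $p_A\Gamma_\delta(\tau_*)\ge p_A/F(\tau_1)>1$. Since $\rho>1$, one has $H(\tau_*,\rho)\ge F(0)$, so (A.2) gives $\Delta\ge F(0)/2$. Parts (ii) and (iii) follow after decreasing $\varepsilon$. ∎

### A.2 Proof of Lemma 4

Associate with $(\tau_*,\delta)$ the window $[\sigma,\sigma']=[\rho\tau_*,\rho_A\tau_*]$. Conversely, a window determines
$$\tau_*=\frac{\sigma'}{\rho_A},\qquad\delta=\frac{\sigma'-\sigma}{\tau_*}=\rho_A\Big(1-\frac{\sigma}{\sigma'}\Big).$$
Passing to a smaller window inside a given one decreases $\delta$.

Since $F=R_A$ near $\tau_*$, one has $F'_+(\tau_*)=p_AF'_+(\sigma')$. Solving (3.7) gives
$$v\Delta=F'_+(\tau_*)H(\tau_*,\rho)-\rho F(\tau_*)F'_+(\sigma).$$
Define
$$\psi=\big(\rho_A-\delta p_A\Gamma_\delta(\tau_*)\big)F'_+(\sigma')-\rho F'_-(\sigma).\tag{A.3}$$
By (3.6), whenever $\sigma$ is not a kink,
$$v=F(\tau_*)\,\psi/\Delta.\tag{A.4}$$
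The first coefficient in (A.3) equals $p_AH(\tau_*,\rho)/F(\tau_*)$. Thus both this coefficient and $\rho$ are positive and continuous in the window.

**A window with $\psi<0$.** By Lemma 3(ii),
$$\psi\le\rho\big(F'_+(\sigma')-F'_-(\sigma)\big)-\varepsilon\,\frac{\sigma'-\sigma}{\tau_*}\,F'_+(\sigma').$$
The derivative $F'_+$ is bounded away from zero on $\rho_AJ$. Lemma 2(ii) therefore gives a window $[\sigma_1,\sigma'_1]$ in the interior of $\rho_AJ$ with $\delta<\eta$ and $\psi<0$.

**A window with small positive $\psi$.** By Lemma 2(i), there is a kink $u\in(\sigma_1,\sigma'_1)$. For $0<\zeta\le1$, let $\psi(\zeta)$ be the value of (A.3) on the window
$$\big[\,u-\zeta(u-\sigma_1),\ u+\zeta(\sigma'_1-u)\,\big].$$
As $\zeta$ increases, the upper endpoint rises and the lower endpoint falls. Hence $\psi(\zeta)$ is right-continuous, has left limits, and satisfies $\psi(\zeta-)\le\psi(\zeta)$. Since $\Gamma_\delta$ is uniformly bounded on $J$,
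$$\lim_{\zeta\downarrow0}\psi(\zeta)=\rho_A\big(F'_+(u)-F'_-(u)\big)>0,\qquad\text{whereas }\psi(1)<0.$$

Let $\zeta_*=\inf\{\zeta:\psi(\zeta)\le0\}$, which is positive. Then $\psi>0$ on $(0,\zeta_*)$, and
$$0\le\psi(\zeta_*-)\le\psi(\zeta_*)\le0.$$
So, as $\zeta\uparrow\zeta_*$, the value $\psi$ tends to zero through positive numbers, while $\delta$ has a positive limit.

Choose $\zeta<\zeta_*$ close to $\zeta_*$ such that neither endpoint of the window is a kink. By (A.4) and Lemma 3(iii), $0<v<\eta\delta$ at this window. The function $F'_+$ is continuous at both endpoints, so $v$ is continuous at the corresponding pair $(\tau_*,\delta)$. The strict inequalities therefore hold on an open rectangle around that pair. ∎

### A.3 Proof of Lemma 5

All limits below are as $\eta\to0$, and they are uniform in $\tau_*$ and $\delta$.

One has $0<v<\eta^2$ and $\rho\to\rho_A$. The first equation in (3.7) then gives $a\to a_A$. By (3.4), $(p_C,r_C,s_C)\to(p_A,r_A,0)$ with $s_C>0$. So $C$ is a compromise action for small $\eta$.

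Since $R_i(\tau)=p_i(r_i+s_i\tau)+f_0(a_i,b_i\tau)$ and $f_0$ is Lipschitz,
$$\sup_{\tau\ge0}\frac{|R_C(\tau)-R_A(\tau)|}{1+\tau}\to0.\tag{A.5}$$

**Step 1: $R_C\le F$ on $[\tau_1,\infty)$.** By (3.5) and (3.6),
$$\frac{R_C(\tau)}{R_A(\tau)}=\frac{v(1+\tau)}{R_A(\tau)}+\frac a{a_A}-a\delta\,\Gamma_\delta(\tau).$$
This equals $1$ at $\tau_*$, so $a/a_A-a\delta\Gamma_\delta(\tau_*)\le1$. For $\tau\in[\tau_1,\tau_2]$, Lemma 3(i) and the bound $R_A\ge F(0)$ now give
$$\frac{R_C(\tau)}{R_A(\tau)}\le1+\delta\Big(\frac{\eta(1+\tau_2)}{F(0)}-a\varepsilon\Big)<1$$
for small $\eta$. Thus $R_C\le R_A\le F$ on $[\tau_1,\tau_2]$.

By Lemma 1, the function $(F-R_A)/(1+\tau)$ extends to a positive continuous function on the compact interval $[\tau_2,\infty]$. By (A.5), $R_C\le F$ there as well, for small $\eta$.

**Step 2: a supersolution.** Since $\tau_1/\rho_B<\tau_0$, Lemma 1 gives
$$e_0:=\min_{[0,\tau_1/\rho_B]}(F-R_B)>0.$$
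This number does not depend on $\eta$. By (A.5), $R_C\le F+(1-a)e_0$ on $[0,\tau_1]$ for small $\eta$.

Put $G=F+e_0\mathbf 1_{[0,\tau_1)}$. I claim that for every action $i$ and every $\tau\ge0$,
$$p_i(r_i+s_i\tau)+a_iG(\rho_i\tau)=R_i(\tau)+a_ie_0\mathbf 1_{\{\rho_i\tau<\tau_1\}}\le G(\tau).\tag{A.6}$$

- For $A$, this follows from $R_A\le F$ and $\rho_A>1$.
- For $B$, the indicator is nonzero only when $\tau<\tau_1/\rho_B$, and there $R_B+e_0\le F$.
- For $C$ and $\tau\ge\tau_1$, the indicator vanishes because $\rho>1$, and Step 1 applies.
- For $C$ and $\tau<\tau_1$, the left side is at most $F+(1-a)e_0+ae_0=G$.

Iterating (A.6) along any plan $\omega$, and using $G\ge0$, gives $X(\omega)+\tau Y(\omega)\le G(\tau)$. Therefore
$$F(\tau)\le f(1,\tau)\le G(\tau),$$
and $f(1,\tau)=F(\tau)$ for $\tau\ge\tau_1$.

**Step 3: the payoffs on $J$.** The interval $J$ is compact and $\rho_AJ\subset(\tau_1,\infty)$. Hence $\rho J\subset(\tau_1,\infty)$ for small $\eta$. For $\tau\in J$, Step 2 then gives $Q_A(1,\tau)=R_A(\tau)=F(\tau)$ and $Q_C(1,\tau)=R_C(\tau)$. Finally,
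$$Q_B(1,\tau)\le R_B(\tau)+p_Be_0<F(\tau).\qquad∎$$

### A.4 Proof of Theorem 2

The inclusion $\{N=\infty\}\subset\mathcal D$ is Proposition 2. It remains to bound the dimension of the first set from below and that of the second from above.

**Lower bound.** Take any incommensurable $A,B$, and take $C_1$ from Theorem 1. Let $C_2,\dots,C_k$ be any actions with
$$p_i<\tfrac12\min(p_Ar_A,\,p_Bs_B).$$
For these actions, $Q_i(x,y)\le p_i(x+y)<f(x,y)$ at every state. No optimal plan uses them, so $N$ is still infinite.

Consider the smooth map from $\Theta$ to $\mathbb R^{d-2}$ that replaces the three parameters of $C_1$ by $\rho_{C_1}$. The choices of $A,B,C_2,\dots,C_k$ just described have positive measure. Over each of them, the image of $\{N=\infty\}$ contains almost all of an interval, by Theorem 1. By Fubini's theorem, the image is not a null set. Smooth maps do not increase Hausdorff dimension, so $\{N=\infty\}$ has dimension at least $d-2$.

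**Two analytic facts.** For a pair $(\omega,\omega')\in\Pi$, put
$$g=X(\omega)-X(\omega'),\qquad h=Y(\omega)-Y(\omega').$$
The function $g$ depends only on $(p,r)$, and $h$ depends only on $(p,s)$.

*(a) The functions $g$ and $h$ are real-analytic on $\Theta$. For each compact $U\subset\Theta$, there is $\kappa\in(0,1)$ with the following property. Each fixed partial derivative of $g$ or $h$ is bounded on $U$, uniformly over pairs. It changes by $O(\kappa^n)$, uniformly, if the two plans are altered only after their first $n$ actions.*

Indeed, on a small complex neighborhood of $U$ all $|a_i|$ and $|b_i|$ are at most some $\kappa<1$. The tails of the series (2.1) are $O(\kappa^n)$ there, and Cauchy's estimates apply.

*(b) For every fixed $p$, the function $g$ is not identically zero in $r$, and $h$ is not identically zero in $s$.*

The first actions of the two plans differ, so one of them is not $B$. Say $\omega_1=i\ne B$. For fixed $p$, the function $g$ extends continuously to the closed cube of values of $r$. Evaluate it at $r_i=1$, with every other $r_j=0$. There $X(\omega)=p_i$. The plan $\omega'$ must survive another action before it first uses $i$, so $X(\omega')<p_i$. The argument for $h$ is symmetric.

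**Upper bound.** Let $\theta\in\mathcal D$, and take a pair with $g(\theta)=h(\theta)=0$. By (a) and (b), some derivative of $g$ in the variables $r$ is nonzero at $\theta$. Taking one of least order gives a multi-index $\alpha$ and an index $i$ such that $g_1=\partial_r^\alpha g$ satisfies
$$g_1(\theta)=0,\qquad\partial_{r_i}g_1(\theta)\ne0.$$
In the same way, there are $\beta$ and $j$ such that $h_1=\partial_s^\beta h$ satisfies $h_1(\theta)=0$ and $\partial_{s_j}h_1(\theta)\ne0$.

Hence there are a compact box $U\subset\Theta$ with rational vertices and an integer $l\ge1$ such that
$$\theta\in U,\qquad g_1(\theta)=h_1(\theta)=0,\qquad|\partial_{r_i}g_1|\ge1/l\ \text{ and }\ |\partial_{s_j}h_1|\ge1/l\ \text{ on }U.\tag{A.7}$$
There are countably many choices of $(\alpha,\beta,i,j,U,l)$. Fix one, and let $Z$ be the set of $\theta$ for which some pair in $\Pi$ satisfies (A.7). It suffices to show that $Z$ has dimension at most $d-2$.

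Choose such a pair for every point of $Z$. Given $n$, group the points of $Z$ according to two pieces of data:

- the first $n$ actions of both plans in the pair;
- the cell of a grid of mesh $\kappa^n$ that contains the $d-2$ coordinates other than $r_i$ and $s_j$.

There are $O\big(M_n^2\,\kappa^{-n(d-2)}\big)$ groups.

Let $\theta$ and $\tilde\theta$ lie in one group, with associated functions $g_1$ and $\tilde g_1$. Since $g_1(\theta)=\tilde g_1(\tilde\theta)=0$, fact (a) gives
$$|g_1(\tilde\theta)-g_1(\theta)|=|g_1(\tilde\theta)-\tilde g_1(\tilde\theta)|=O(\kappa^n).$$
The function $g_1$ is uniformly Lipschitz on $U$ and does not depend on $s_j$. Its derivative in $r_i$ is at least $1/l$ in absolute value. The mean value theorem therefore gives $|r_i-\tilde r_i|=O(\kappa^n)$. Since $h_1$ does not depend on $r_i$, the same argument gives $|s_j-\tilde s_j|=O(\kappa^n)$.

Every group thus has diameter $O(\kappa^n)$. For any $\gamma>0$, the sum of the diameters raised to the power $d-2+\gamma$ is $O(M_n^2\kappa^{\gamma n})$. This tends to zero by Proposition 1, so $Z$ has dimension at most $d-2$. ∎

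### A.5 Proof of Theorem 3

I use the one-dimensional sublevel estimate (see Carbery, Christ and Wright, 1999). If a smooth function $\varphi$ satisfies $|\varphi^{(l)}|\ge c>0$ on an interval, where $l\ge1$, then the subset on which $|\varphi|\le e$ has measure at most $c'_l(e/c)^{1/l}$. The constant $c'_l$ depends only on $l$.

Take $\theta\in K$ and a pair in $\Pi$, and let $g$ be as in Appendix A.4. Since $g$ is analytic and not identically zero, its derivative of some order $l\ge0$ along some direction is nonzero at $\theta$. By fact (a), this derivative is bounded away from zero on a ball around $\theta$, uniformly over nearby pairs.

If $l=0$, small sublevel sets of $g$ miss the ball. If $l\ge1$, the sublevel estimate applies on every line in that direction. Finitely many such neighborhoods cover the compact set $K\times\Pi$. Hence there are $c,\gamma>0$ such that
$$\operatorname{vol}\{\theta\in K:|g(\theta)|\le e\}\le c\,e^\gamma\qquad\text{for all }e>0\text{ and all pairs in }\Pi.\tag{A.8}$$

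Let $\lambda_K<1$ be the largest value of any $p_i$ on $K$. Choose one representative in $\Pi$ for each pair of initial segments of length $n$ that occurs. There are at most $(mM_n)^2$ representatives.

If $\theta\in K$ and $N(\theta)>mM_n$, then $S(\theta)\le2\lambda_K^n$ by Proposition 2. By (2.2), some representative then has $|g(\theta)|\le4\lambda_K^n$. So (A.8) gives
$$\operatorname{vol}\{\theta\in K:N(\theta)>mM_n\}=O\big(M_n^2\lambda_K^{\gamma n}\big).$$

Outside the null set $\mathcal D$, the function $N$ is finite. It is also lower semicontinuous there, because strict alternations persist under perturbation, and so it is measurable. Therefore
$$\int_KN^q\,d\theta\le(mM_1)^q+\sum_{n\ge1}(mM_{n+1})^q\operatorname{vol}\{\theta\in K:N(\theta)>mM_n\}.$$
The series converges, because $M_n$ grows subexponentially by Proposition 1. ∎
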